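\documentclass[12pt,twoside]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cj}[2]{{}^{#1}#2}

\begin{document}

\title[Coarsely dense semigroups]{Coarsely dense semigroups in amenable Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a subsemigroup of a connected amenable Lie group $G$. We prove that the closure of $S$ is a cocompact subgroup unless $S$ maps a proper convex set into itself in some transitive action of $G$ by Euclidean similarities. This property characterizes the amenable groups among connected Lie groups. It follows that $S$ is dense if and only if it generates a dense subgroup and lies in no half-space, and there is a similar criterion in polycyclic groups. Results of this kind were known for abelian and nilpotent groups and for semigroups with interior points. We also show that the theorem of Abels and Manoussos on coarsely dense orbits fails without commutativity, even for polycyclic groups, and we answer the two questions in their paper.
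\end{abstract}

\maketitle

\section{Introduction}

A subset of a metric space is \textit{coarsely dense} if every point of the space lies within a fixed distance of it. We give a connected Lie group $G$ a left invariant Riemannian metric. Then $S\subset G$ is coarsely dense exactly when it is \textit{cocompact}, that is, $G=SK$ for a compact set $K$. The group $G$ is \textit{amenable} if its quotient by its solvable radical is compact. A \textit{similarity action} of $G$ is a continuous affine action on a Euclidean space in which the linear part of each $g$ is a positive number $\chi(g)$ times an orthogonal map. Semigroups are always non-empty.

\begin{theorem}\label{main}
Let $S$ be a subsemigroup of a connected amenable Lie group $G$. The following are equivalent.
\begin{enumerate}
\item $S$ is coarsely dense in $G$.
\item The closure $\overline S$ is a cocompact subgroup of $G$.
\item For every transitive similarity action of $G$ on a Euclidean space $E$, the only non-empty convex set $C\subset E$ with $SC\subset C$ is $E$.
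\end{enumerate}
Every connected Lie group that is not amenable has a closed subsemigroup which satisfies (3) but neither (1) nor (2).
\end{theorem}

No finite generation, discreteness or regularity of $S$ is assumed. For questions of density it is enough to look at actions on the line. By a \textit{half-space} of a topological group $H$ we mean a set $\{h\in H\,;\,h\cdot0\geq0\}$, where $H$ acts continuously on $\R$ by increasing affine maps and does not fix $0$. A half-space is a proper closed subsemigroup. An action by translations gives a set $\{f\geq 0\}$ with $f:H\to\R$ a non-zero homomorphism.

\begin{corollary}\label{dense}
Let $H$ be a connected amenable Lie group, or more generally a closed cocompact subgroup of one. A subsemigroup of $H$ is dense if and only if it generates a dense subgroup and lies in no half-space of $H$.
\end{corollary}

This applies to polycyclic groups, see corollary \ref{poly}. For groups of real triangular matrices half-spaces are the only obstruction to coarse density as well.

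\begin{corollary}\label{split}
Let $G$ be a connected solvable Lie group whose adjoint representation has only real eigenvalues. Then every subsemigroup of $G$ either lies in a half-space or has a cocompact subgroup as its closure.
\end{corollary}

The starting point for this work is a paper of Abels and Manoussos \cite{AM}. They prove that the closure of a subsemigroup of $\R^n$ is a group if every linear form which takes a positive value on it also takes a negative one. From this they deduce that a coarsely dense orbit of a finitely generated commutative semigroup of invertible matrices is dense. We ask how much of these two results is left without commutativity.

Abels and Vinberg \cite{AV} extended the first result to simply connected nilpotent Lie groups. Their theorem is the nilpotent case of corollary \ref{split}. Lawson \cite{La} had shown earlier that in a group with cocompact radical the maximal subsemigroups \textit{with interior points} are half-spaces. Corollary \ref{dense} contains this statement, since a subsemigroup with interior points generates $G$ and is dense only if it equals $G$. Lawson's theorem says nothing about discrete or countable semigroups. For finitely generated solvable semigroups of matrices with algebraic entries, the algorithmic problem of recognizing groups was solved by Dong \cite{Do} and Bodart and Dong \cite{BD}. To our knowledge theorem \ref{main} and its corollaries are new already for solvable Lie groups.

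So the first result of \cite{AM} extends to all amenable groups and no further. The second does not extend.

\begin{theorem}\label{orbits}
\begin{enumerate}
\item There is a metabelian polycyclic subgroup of $GL_4(\R)$ with an orbit that is coarsely dense and nowhere dense in $\R^4$.
\item For every $a>0$ there are two matrices in $GL_2(\Q)$ such that the semigroup they generate has an orbit $\mathcal O$ with the following properties. Every bounded set contains only finitely many points of $\mathcal O$, and $\operatorname{dist}(x,\mathcal O)\leq|x|^{-a}$ for all sufficiently large $x\in\R^2$.
\end{enumerate}
\end{theorem}

We do not obtain a classification of the linear semigroups for which the orbit theorem does hold.

The paper is organized as follows. In section 2 we study a semigroup that is coarsely dense modulo a normal vector subgroup $N$. Such a semigroup can follow any path in $G$, with an error in $N$ bounded by a weighted length of the path. If long vectors of $N$ can be reached by paths of small weighted length, the semigroup is coarsely dense. If they cannot, an invariant mean splits the extension. This reduces theorem \ref{main} to a few semidirect products, which are treated in section 3. Theorem \ref{orbits} is proved in section 4. In section 5 we answer the two questions of \cite{AM} and list some open problems.

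\section{Coarse density modulo a vector group}

The first lemma is essentially classical, compare the treatment of syndetic semigroups in \cite{GH}.

\begin{lemma}\label{group}
A closed cocompact subsemigroup $T$ of a locally compact group $G$ is a subgroup.
\end{lemma}
\begin{proof}
Let $G=TK$ with $K$ compact. For $t\in T$ write $t^{-1}=t'k$. Then $tt'=k^{-1}$, so every non-empty right ideal of $T$ meets the compact set $K^{-1}$. By Zorn's lemma there is therefore a minimal non-empty closed right ideal $I$. Let $f\in I$ and $u\in T$. The set $fuT$ is a closed right ideal contained in $I$, so it equals $I$ and contains $f$. Thus $1\in uT$.
\end{proof}

For the rest of this section $G$ is a connected Lie group and $N$ is a closed normal subgroup isomorphic to a vector space. We write $\cj gn=gng^{-1}$, and we use additive notation inside $N$. We assume that $N$ has a Euclidean norm with
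\[
|\cj gn|=\chi(g)\,|n|\qquad(g\in G,\ n\in N)
\]
for a homomorphism $\chi:G\to\R^*_+$. Note that $\chi=1$ on $N$. We also fix a subsemigroup $S$ whose image in $G/N$ is cocompact.

Let $G=SNK_0$ with $K_0$ compact, and let $K$ be a compact neighborhood of $K_0^{-1}$. For $g\in G$ write $g^{-1}\in tNK_0$ with $t\in S$. Then $gt=nk$ with $n\in N$ and $k$ in the interior of $K$. The same $t$ and $n$ serve for all elements near $g$. Hence:

\medskip

\noindent$(*)$ \textit{Every $g\in G$ admits $t\in S$, $n\in N$ and $k\in K$ with $gt=nk$. If $g$ ranges over a compact set, $n$ can be kept bounded.}

\medskip

We put
\[
P=\{n\in N\,;\,nK\cap S\neq\emptyset\}.
\]

\begin{lemma}\label{steer}
Suppose that for every $e\neq0$ in $N$ the function $\langle\,\cdot\,,e\rangle$ is unbounded above on $P$. Then $S$ is cocompact in $G$.
\end{lemma}
\begin{proof}
Let $C$ be the bound given by $(*)$ for the compact set $KK$. The convex hull of $P$ is $N$. So there is a finite set $P_0\subset P$ such that for every $k\in K$ the convex hull of $\cj k{P_0}$ contains the ball of radius $C+1$ about $0$.

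Let $g\in G$ and suppose that $gs=nk$ with $s\in S$, $n\in N$, $k\in K$. There is such an $s$ by $(*)$. Choose $p\in P_0$ with $\langle\cj kp,n\rangle\leq-(C+1)|n|$ and $k'\in K$ with $pk'\in S$. Then choose $t\in S$ with $kk't=n'k''$, where $|n'|\leq C$ and $k''\in K$. We get
\[
g\cdot s(pk')t=n_1k'',\qquad n_1=n+\cj kp+n',
\]
and $|n_1|^2\leq|n|^2-2|n|+C_1$ with a constant $C_1\geq1$ that is independent of $g$ and $s$. As long as $|n|\geq C_1$, this step lowers $|n|^2$ by at least $1$. So $gS$ meets the compact set $L=\{n\in N\,;\,|n|\leq C_1\}K$. Thus $g^{-1}\in SL^{-1}$.
\end{proof}

The \textit{weighted length} of a path in $G$ is the integral of $\chi$ along it with respect to left invariant arc length. Let $d$ be the corresponding distance. Then
\begin{equation}\label{scale}
d(hx,hy)=\chi(h)\,d(x,y)\qquad(h,x,y\in G).
\end{equation}

\begin{lemma}\label{follow}
There is a constant $C$ such that for every $g\in G$ the semigroup $S$ contains an element $ngk$ with $n\in N$, $k\in K$ and
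\[
|n|\leq C\,\bigl(1+\chi(g)+d(1,g)\bigr).
\]
\end{lemma}
\begin{proof}
Take a path from $1$ to $g$ of weighted length at most $d(1,g)+1$. Cut it at points $1=q_0,q_1,\dots,q_m=g$ into pieces of left invariant length $1$, the last piece possibly being shorter. On each piece $\chi$ varies by a bounded factor. So $\sum_i\chi(q_i)$ is at most a constant times $1+\chi(g)+d(1,g)$.

We construct elements $s_i=n_iq_ik_i$ of $S$ with $n_i\in N$ and $k_i\in K$. For $s_0$ apply $(*)$ to the identity. Given $s_i$, the element $q_{i+1}^{-1}q_ik_i$ lies in a fixed compact set. By $(*)$ there is $t\in S$ with $q_{i+1}^{-1}q_ik_it=n'k_{i+1}$ and $n'$ bounded. Put
\[
s_{i+1}=s_it=(n_i+\cj{q_{i+1}}{n'})\,q_{i+1}k_{i+1}.
\]
Then $|n_{i+1}-n_i|$ is at most a constant times $\chi(q_{i+1})$, and $s_m$ is the required element.
\end{proof}

Amenability is used in the following lemma. The averaging in its proof is the argument, familiar from Gersten's $\ell^\infty$-cohomology \cite{Ge}, that an undistorted central extension of an amenable group splits. Here it is twisted by the action on $N$.

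\begin{lemma}\label{splitting}
Suppose that $G$ is amenable and acts irreducibly on $N$. Then $S$ is cocompact in $G$, or $G=N\rtimes R$ for a closed subgroup $R$.
\end{lemma}
\begin{proof}
By \eqref{scale} the function $n\mapsto d(1,n)$ is symmetric and subadditive on $N$. It is at most a constant times $|n|$. So
\[
\|n\|=\lim_{j\to\infty}d(1,jn)/j
\]
is a seminorm on $N$, and $\|n\|\leq d(1,n)$. Passing from $1$ to $\cj gn$ by way of $g$ and $gn$ gives
\begin{equation}\label{conj}
d(1,\cj gn)\leq d(1,g)+\chi(g)\,d(1,n)+\chi(g)\,d(1,g^{-1}).
\end{equation}
Hence $\|\cj gn\|\leq\chi(g)\|n\|$. The null space of the seminorm is thus $G$-invariant, so it is $N$ or $0$.

Suppose it is $N$, and let $e\in N$. By lemma \ref{follow}, applied to $g=je$, the set $P$ has a point at distance $o(j)$ from $je$. So $S$ is cocompact by lemma \ref{steer}.

Suppose it is $0$. Then for every linear form $l$ on $N$ there is a constant $C_l>0$ with $|l(n)|\leq C_l\,d(1,n)$. The function
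\[
u_l(g)=\inf_{n\in N}\bigl(l(n)+C_l\,d(n,g)\bigr)
\]
is bounded below by $-C_l\,d(1,g)$. It is Lipschitz for $d$ and satisfies $u_l(ng)=l(n)+u_l(g)$ for $n\in N$. Letting $l$ run through a basis we obtain a map $u:G\to N$ with
\[
u(ng)=n+u(g),\qquad|u(g)-u(g')|\leq C\,d(g,g').
\]
For $h\in G$ put
\[
u_h(g)=\cj{h^{-1}}{\bigl(u(hg)-u(h)\bigr)}.
\]
By \eqref{scale} all the maps $u_h$ are $C$-Lipschitz for $d$. They satisfy
\[
u_h(n)=n\quad(n\in N),\qquad u_h(gg')=u_h(g)+\cj g{\bigl(u_{hg}(g')\bigr)}.
\]
For fixed $g$ the map $h\mapsto u_h(g)$ is bounded and continuous. Let $c(g)$ be its value under a right invariant mean on $G$. Then $c:G\to N$ is continuous, it is the identity on $N$, and $c(gg')=c(g)+\cj g{c(g')}$. So $R=c^{-1}(0)$ is a closed subgroup with $R\cap N=\{1\}$. Finally $c(g)^{-1}g\in R$ for all $g$, so $G=N\rtimes R$.
\end{proof}

\section{Proof of the main theorem}

Conditions (1) and (2) of theorem \ref{main} are equivalent by lemma \ref{group}.

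\medskip

\noindent\textit{Proof that (2) implies (3).} Let $H=\overline S$ and $G=HK$ with $K$ compact. A dense convex subset of $E$ is all of $E$, so we may assume that $C$ is closed. Then $HC=C$. Fix $x\in C$. For $g=hk$ with $h\in H$ and $k\in K$ we have
\[
\operatorname{dist}(gx,C)\leq|hkx-hx|\leq C_0\,\chi(g),
\]
where $C_0$ does not depend on $g$. If $\chi=1$, then $C$ is coarsely dense in $E$, so it lies in no half-space of $E$ and equals $E$. Otherwise some $g$ with $\chi(g)<1$ exists, and it has a fixed point. By transitivity the stabilizer of $x$ contains elements with arbitrarily small $\chi$. So every point of $E$ is of the form $gx$ with $\chi(g)$ as small as we like, and again $C=E$. \qed

\medskip

We turn to the main implication, from (3) to (1). We shall use (3) only for actions whose linear part is a direct sum of trivial representations and composition factors of the adjoint representation. This restricted form of (3) passes to quotients of $G$. Suppose that $(G,S)$ satisfies it, that $S$ is not cocompact, and that $\dim G$ is minimal with these properties. Then $S$ is cocompact modulo every closed normal subgroup of positive dimension. In particular no such subgroup is compact.

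\begin{lemma}\label{structure}
We have $G=V\rtimes R$, where $V\neq0$ is a vector group and $R=M\times A$ with $M$ compact and $A$ a vector group. The $G$-module $V$ is a direct sum of irreducible modules, on each of which $G$ acts by similarities.
\end{lemma}
\begin{proof}
The maximal compact subgroup of the nilradical of $G$ is a normal torus, so it is trivial. Hence the nilradical is simply connected and its center is a closed vector group. Every minimal abelian ideal of the Lie algebra $\mathfrak g$ lies in this center. It therefore belongs to a closed normal vector subgroup $N$ on which $G$ acts irreducibly.

The image of $\mathfrak g$ in $\mathfrak{gl}(N)$ is reductive, because it acts irreducibly. Its semisimple part is compact, because $G$ is amenable. Its center acts by real or complex scalars, by Schur's lemma. So $G$ acts on $N$ by similarities of some Euclidean norm, and by lemma \ref{splitting} the group $N$ has a closed complement in $G$.

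Let $V$ be the sum of all these $N$. It is not zero, since otherwise $G$ would be semisimple and amenable, hence compact. Suppose that $G=W\rtimes R$ for a submodule $W\neq V$ of $V$. We may start with $W=0$. Then $V\cap R$ is a non-zero subspace of $V$. It is normalized by $R$ and centralized by $W$, so it is a submodule and contains one of the groups $N$. Let $R'$ be the intersection of $R$ with a closed complement of $N$. Then $R=N\rtimes R'$ and $G=(W\oplus N)\rtimes R'$. Repeating this we arrive at $G=V\rtimes R$, with $R\cong G/V$ connected.

Let $\mathfrak z$ be the kernel of the action of the Lie algebra $\mathfrak r$ of $R$ on $V$. It is an ideal of $\mathfrak g$ that contains no minimal abelian ideal of $\mathfrak g$. So it is semisimple. By amenability it belongs to a compact normal subgroup, and hence $\mathfrak z=0$. Thus $\mathfrak r$ embeds into a sum of algebras $\R\oplus\mathfrak{so}(m)$, and so it has an invariant scalar product. A connected Lie group with this property is the product of a compact group and a vector group \cite[Lemma 7.5]{Mi}.
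\end{proof}

\noindent\textit{Proof that (3) implies (1).} Collect the irreducible summands of $V$ according to their similarity ratio. This gives $V=\bigoplus_\chi V_\chi$, where $G$ acts on $V_\chi$ by similarities of ratio $\chi$. All these characters are trivial on $V$. Section 2 applies to each non-zero $V_\chi$. We show in each of three cases that $S$ is cocompact, contrary to our assumption.

\medskip

\noindent\textit{Case 1. Two different characters $\chi$ and $\chi'$ occur.} Put $N=V_\chi$ and $N'=V_{\chi'}$. Let $d,K,P$ refer to $N$, and let $d',K'$ refer to $N'$. The estimate \eqref{conj} holds for $n\in N'$ as well. Writing $n'\in N'$ as $\cj h{n''}$ we obtain
\[
d(1,n')\leq C_h+C\,\frac{\chi(h)}{\chi'(h)}\,|n'|\qquad(h\in G),
\]
with $C$ independent of $h$. The ratio $\chi(h)/\chi'(h)$ can be made arbitrarily small. So $d(1,n')=o(|n'|)$ as $n'\to\infty$ in $N'$.

Now let $n\in N$ be large. We have $d'(1,n)=O(|n|)$. Lemma \ref{follow}, applied to $N'$ and $g=n$, gives
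\[
s=n'nk'\in S,\qquad n'\in N',\quad|n'|=O(|n|),\quad k'\in K'.
\]
The element $g=k'^{-1}n'^{-1}$ has bounded $\chi(g)$, and $d(1,g)=o(|n|)$. Lemma \ref{follow}, applied to $N$ and this $g$, gives $t=n''gk\in S$ with $n''\in N$, $|n''|=o(|n|)$ and $k\in K$. Since $N$ and $N'$ commute,
\[
st=(n+\cj{k'}{n''})\,k.
\]
So $P$ has a point at distance $o(|n|)$ from $n$, and lemma \ref{steer} applies.

\medskip

\noindent\textit{Case 2. Only the trivial character occurs.} Let $G$ act on $E=V\times A$ by
\[
(v\,m\,a)\cdot(x,b)=(v+\cj{ma}x,\ a+b).
\]
This action is transitive and isometric, and the stabilizer of $0$ is the compact group $M$. The convex hull of $S\cdot0$ is mapped into itself by $S$, so it is $E$ by (3). Choose a finite set $F\subset S$ such that the convex hull of $F\cdot0$ contains the unit ball. For $y\in E$ and $s\in S$ there is then $f\in F$ with
\[
|y-sf\cdot0|^2=|s^{-1}y-f\cdot0|^2\leq|y-s\cdot0|^2-2|y-s\cdot0|+C,
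\]
where $C$ depends only on $F$. As in lemma \ref{steer} it follows that $S\cdot0$ is coarsely dense in $E$. So $S$ is cocompact in $G$.

\medskip

\noindent\textit{Case 3. $V=V_\chi$ with $\chi\neq1$.} We take $N=V$ and use the transitive similarity action $(vr)\cdot x=v+\cj rx$ on $V$.

There is a one-parameter subgroup $a_\tau$ of $A$ with $\chi(a_\tau)=e^\tau$. It is central in $R$, and $d(1,a_{-T})\leq C$ for all $T\geq0$. For $r\in R$ we pass from $1$ to $r$ by way of $a_{-T}$ and $a_{-T}r=ra_{-T}$ and obtain
\[
d(1,r)\leq C+e^{-T}d(1,r)+C\chi(r).
\]
Letting $T\to\infty$ we see that $d(1,r)\leq2C$ whenever $\chi(r)\leq1$. By lemma \ref{follow} there is therefore a closed ball $B\subset V$ with the following property. For every $r\in R$ with $\chi(r)\leq1$ there is
\[
t_r\in S\cap VrK\quad\text{with}\quad t_r\cdot0\in B.
\]

Since $S$ is cocompact modulo $V$, it contains elements $a$ and $b$ with $\chi(a)>1>\chi(b)$. Let $p$ and $q$ be their fixed points in $V$, and let $e\in V$ be non-zero. By (3) the convex hull of $S\cdot q$ is $V$. So there is $s\in S$ with $\langle s\cdot q-p,e\rangle>0$. For large $j$ the element $s'=sb^j$ maps $B$ onto a compact subset of $\{x\,;\,\langle x-p,e\rangle>0\}$. Fix such a $j$.

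Let $m\to\infty$ along a sequence for which the orthogonal part of $a^m$ tends to the identity. Then $\langle a^ms'\cdot x,e\rangle\to+\infty$, uniformly for $x\in B$. For large $m$ we have $a^ms'\in Vr^{-1}$ with $r\in R$ and $\chi(r)\leq1$. The element $\sigma=a^ms't_r$ of $S$ lies in $VK$, say $\sigma=nk$. Thus $n\in P$, and $n=\sigma\cdot0-k\cdot0$ with $\sigma\cdot0\in a^ms'\cdot B$. So $\langle n,e\rangle\to+\infty$, and lemma \ref{steer} applies. \qed

\medskip

\noindent\textit{Proof of the last statement of theorem \ref{main}.} A connected Lie group $G$ which is not amenable has a surjection $\pi$ onto a non-compact simple group $G_1$. It also has a connected subgroup $L$, locally isomorphic to $G_1$, with $G=L\ker\pi$. The group $L$ acts trivially in every similarity action, since the similarity group has no non-compact simple subalgebra. So $\ker\pi$ is transitive whenever $G$ is. Let $g\in G_1$ generate an infinite discrete subgroup and put $S=\pi^{-1}\{g^j\,;\,j\geq0\}$. This closed semigroup contains $\ker\pi$, so it satisfies (3). It is not a group, so by lemma \ref{group} it is not cocompact. \qed

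\begin{proof}[Proof of corollary \ref{split}]
The composition factors of the adjoint representation are one-dimensional. So in the similarity actions used above all linear parts are positive scalars. If $S$ is not cocompact, it maps a proper convex set $C$ into itself in one of these actions. Choose a linear form $l\neq0$ that is bounded below on $C$. Then $G$ acts transitively on the line $E/\ker l$ by increasing affine maps, and $S$ maps the half-line $[\inf l(C),\infty)$ into itself.
\end{proof}

\begin{proof}[Proof of corollary \ref{dense}]
The conditions are clearly necessary. Let $H$ be closed and cocompact in the connected amenable Lie group $G$. Suppose that $S$ generates a dense subgroup of $H$ but is not dense in $H$. Then $\overline S$ is not a group. By theorem \ref{main} there are a transitive similarity action of $G$ on $E$ and a non-empty closed convex set $C\neq E$ with $SC\subset C$. By the same theorem, $H$ preserves no non-empty proper convex subset of $E$.

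Let $\mathcal B$ be the convex cone of linear forms that are bounded below on $C$. It is non-zero and stable under the orthogonal parts of the elements of $S$. The closure of the set of these orthogonal parts is a compact group $M$, which contains the orthogonal parts of all elements of $H$. So $M$ preserves the closure of $\mathcal B$, and hence its relative interior.

Suppose that $\mathcal B$ is not a vector space. Then $0$ is not in its relative interior. Averaging a point of the relative interior over $M$ gives an $M$-invariant form $l\neq0$ in $\mathcal B$. So $H$ acts on the line $E/\ker l$ by increasing affine maps, and $S$ maps $[\inf l(C),\infty)$ into itself. The group $H$ does not fix the end point, because it preserves no hyperplane of $E$. Thus $S$ lies in a half-space.

Suppose that $\mathcal B$ is a vector space. Then $H$ acts by similarities on $E'=E/\mathcal B^\perp\neq0$. The closure $C'$ of the image of $C$ in $E'$ is compact. If $C'$ is a point, or if $\chi=1$ on $S$, then every element of $S$ maps $C'$ onto itself. Then $H$ preserves $C'$ and its preimage in $E$, which is impossible. So $C'$ has positive diameter and $\chi$ is not trivial on $S$. From $SC'\subset C'$ we get $\chi\leq1$ on $S$. Thus $S$ lies in the half-space $\{-\log\chi\geq0\}$.
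\end{proof}

Every polycyclic group has a normal subgroup of finite index that is a lattice in a connected solvable Lie group, and such lattices are cocompact \cite[Theorems 4.28 and 3.1]{Ra}.

\begin{corollary}\label{poly}
Let $\Gamma$ be a polycyclic group and $\Gamma'$ a subgroup as just described. Let $S$ be a subsemigroup which generates $\Gamma$ as a group. Then $S=\Gamma$ if and only if $S\cap\Gamma'$ lies in no half-space of $\Gamma'$.
\end{corollary}
\begin{proof}
The semigroup $S$ maps onto the finite group $\Gamma/\Gamma'$. So $S=\Gamma$ exactly when $S\supset\Gamma'$. By Schreier's lemma $\Gamma'$ is generated by those elements $tst'^{-1}$ that lie in it, where $s\in S$ and $t,t'\in S\cup\{1\}$. Choose $t''\in S$ with $t't''\in\Gamma'$. Then $tst'^{-1}=(tst'')(t't'')^{-1}$. Hence $S\cap\Gamma'$ generates $\Gamma'$, and corollary \ref{dense} applies.
\end{proof}

\section{Coarsely dense orbits}

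\begin{proof}[Proof of theorem \ref{orbits}(1)]
Take a totally real cubic field, with real embeddings $\sigma_1,\sigma_2,\sigma_3$. They make its ring of integers a lattice $\Lambda\subset\R^3$. The group $U\cong\Z^2$ of totally positive units acts diagonally on $\R^3$ and preserves $\Lambda$. The maps
\[
(x,y)\longmapsto\pm\,\sigma_1(u)^{1/12}\,(ux+ya,\ y)\qquad(u\in U,\ a\in\Lambda)
\]
of $\R^3\times\R$ form a group isomorphic to $(\Lambda\rtimes U)\times\{\pm1\}$. It is metabelian and polycyclic. The orbit of $(e_1,1)$ consists of the points $\pm t\,(t^{12}e_1+a,1)$ with $a\in\Lambda$ and $t^{12}\in\sigma_1(U)$. Since $\sigma_1$ is injective on $U$, the group $\sigma_1(U)$ is dense in $\R^*_+$. So the closure of the orbit is
\[
Z=\{(x,y)\,;\,y\neq0,\ x/y-y^{12}e_1\in\Lambda\}\cup(\R^3\times\{0\}).
\]
This is a hyperplane together with countably many curves, so it is nowhere dense.

As $Z=-Z$ and $Z\supset\R^3\times\{0\}$, it remains to find a point of $Z$ near $(x,y)$ when $y$ is large and $x$ is arbitrary. Consider the curve
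\[
\xi(z)=zx-z^{-12}e_1,\qquad z\in I=[1/(y+1),\,1/y].
\]
The dual lattice of $\Lambda$ comes from a fractional ideal. So its non-zero elements $k$ satisfy $|k_1k_2k_3|\geq c>0$, and hence $|k_1|\geq c|k|^{-2}$. The second derivative of $\langle k,\xi(z)\rangle$ has absolute value at least $|k_1|y^{14}$ on $I$. We use van der Corput's estimate \cite[Chapter VIII, \S1]{St}: if $|\varphi''|\geq\mu$ on $I$, then $\int_Ie^{i\varphi}=O(\mu^{-1/2})$ with an absolute constant. It gives
\[
\frac1{|I|}\int_Ie^{2\pi i\langle k,\xi(z)\rangle}\,dz=O(|k|\,y^{-5}),
\]
uniformly in $x$. Let $f\geq0$ be smooth and supported in the unit ball, with integral $1$. Put $F(\xi)=\sum_{a\in\Lambda}y^3f(y(\xi-a))$. Its Fourier coefficients are $\hat f(k/y)/\operatorname{covol}\Lambda$, and $\sum_k|k|\,|\hat f(k/y)|=O(y^4)$. Hence the mean of $F(\xi(z))$ over $I$ is $1/\operatorname{covol}\Lambda+O(1/y)$, which is positive for large $y$.

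So there are $z\in I$ and $a\in\Lambda$ with $|\xi(z)-a|\leq1/y$. Put $t=1/z$. Then $|t-y|\leq1$ and $|x-t(t^{12}e_1+a)|\leq t/y\leq2$.
\end{proof}

The second example rests on expansions of numbers in a rational base close to $1$. Such expansions were studied in \cite{AFS}.

\begin{proof}[Proof of theorem \ref{orbits}(2)]
Let $q\geq2$ be an integer, and put $Q=q(q+1)$, $\varepsilon=1/Q$ and $\lambda=1+2\varepsilon$. Write
\[
w=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad u(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad l(t)=\begin{pmatrix}1&0\\t&1\end{pmatrix}=w\,u(-t)\,w^3.
\]
Let $S$ be generated by $\lambda w$ and $\lambda u(\varepsilon)$, and let $\mathcal O=Se_1$. Both generators multiply all lengths by at least $\lambda/(1+\varepsilon)>1$. So $\mathcal O$ has only finitely many points in any bounded set.

By a \textit{word} we mean a product of factors $w$ and $u(\varepsilon)$. If a word of length $N\geq1$ has value $g$, then $\lambda^Ng\in S$. The implied constants in what follows are absolute.

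We have $w^4=1$ and $w^2(w\,u(1))^3=1$. So the identity is the value of words of length $4$ and of the odd length $3Q+5$, and hence of words of every length at least $9Q+15$. The second relation also expresses $u(-1)$ as a word of length $O(Q)$. Thus for $t\in\varepsilon\Z$ the matrices $u(t)$ and $l(t)$ are words of length $O(Q(1+|t|))$. Let $\rho=(q+1)/q$. Both $\rho$ and $1/\rho$ lie in $\varepsilon\Z$. So
\[
h=\operatorname{diag}(\rho,1/\rho)=u(\rho)\,l(-1/\rho)\,u(\rho)\,w
\]
is a word of length $O(Q)$, and in the same way so is $h^{-1}$.

Put $b=(q+1)^2$ and $\theta=q^2/b$. Let $t\in\varepsilon b^{-m}\Z$ with $|t|\leq7$. Since $q$ is prime to $b$, there is $t_m\in\varepsilon\{0,\dots,b-1\}$ with $t-t_m\theta^m\in\varepsilon b^{-(m-1)}\Z$. Continuing in this way we get $t=\sum_{j=0}^mt_j\theta^j$ with all $t_j\in\varepsilon\Z$, with $0\leq t_j\leq2$ for $j\geq1$, and with $|t_0|\leq q+7$. Therefore
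\[
u(t)=u(t_0)\,h^{-1}u(t_1)\,h^{-1}\cdots h^{-1}u(t_m)\,h^m
\]
is a word of length $O(Q(m+q))$, and so is $l(t)$.

Let $1\leq|z|\leq2$. Then $z=w^i(z_1,z_2)$ with $0\leq i\leq3$ and $z_2\geq1/2$. We have $(z_1,z_2)=u(t)\,l(z_2)\,e_1$ with $t=(z_1-1)/z_2$, and $|t|\leq6$. Round $t$ and $z_2$ to $\varepsilon b^{-m}\Z$. This gives a word of length at most $C_0Q(m+q)$ whose value $g$ satisfies $|ge_1-z|=O(b^{-m})$. Here $C_0$ is absolute.

Now let $x$ be large. Choose $N$ with $\lambda^N\leq|x|<\lambda^{N+1}$, so that $N\geq\frac Q2\log|x|-1$. Apply the previous paragraph to $z=\lambda^{-N}x$ and $m=\lfloor\log|x|/(4C_0)\rfloor$. For large $x$ the word we obtain has length at most $N-9Q-15$. So we can extend it to length exactly $N$ without changing its value $g$. Then $\lambda^Nge_1\in\mathcal O$, and
\[
|\lambda^Nge_1-x|=O\bigl(b\,|x|^{1-\log b/(4C_0)}\bigr).
\]
It suffices to choose $q$ with $\log b>4C_0(a+1)$.
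\end{proof}

\section{Open problems and remarks}

Theorem \ref{main} holds equally for connected amenable locally compact groups. Such a group is a Lie group modulo a compact normal subgroup, by the theorem of Gleason and Yamabe, and compact normal subgroups do not affect cocompactness. The proof that (2) implies (3) needs no change.

\medskip

Both questions at the end of \cite{AM} have negative answers.

1) The first asks whether the criteria of \cite{AM} for subsemigroups of $\R^n$ hold in topological vector spaces. For subgroups such questions depend on nuclearity \cite{Ba}. For semigroups the criteria fail in every infinite dimensional separable Fr\'echet space with a continuous norm, nuclear or not. Take a dense, linearly independent sequence $x_1,x_2,\dots$. Choose $t_n>0$ such that $t_nx_n$ has norm distance at least $1$ from the span of $x_1,\dots,x_{n-1}$. Let $S$ be generated by all $tx_n$ with $t\geq t_n$. A non-zero continuous linear form $l$ takes both signs on the $x_n$. So $l(S)$ contains two opposite half-lines and equals $\R$. But every element of $S$ has norm at least $1$. So $\overline S$ is neither the whole space nor a group.

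2) The second asks for finitely many rays such that a finitely generated commutative linear semigroup with an orbit that is coarsely dense along them must have a somewhere dense orbit. There are no such rays in dimension $n\geq2$. Given rays $\R^*_+u_1,\dots,\R^*_+u_m$, choose a basis in which no $u_i$ has a zero coordinate. Let $v=(\delta,1,\dots,1)$ and let $D_i$ be the diagonal matrix with $D_iv=u_i$. Let $S$ be generated by the $D_i$ and the scalars $2$ and $1/3$. The closure of $Sv$ contains all the rays. For small $\delta>0$ every $D_i$ multiplies $|x_1/x_2|$ by a constant greater than $1$. So an orbit either lies in a coordinate hyperplane, or $|x_1/x_2|$ takes a discrete set of values on it. No orbit is somewhere dense.

\medskip

We were not able to decide the following.

\medskip

\noindent\textit{Question 1.} Can a finitely generated \textit{subgroup} of $GL_n(\R)$ have a discrete coarsely dense orbit? The orbit in theorem \ref{orbits}(1) is not discrete, and the inverses of the generators in theorem \ref{orbits}(2) are contractions.

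\medskip

\noindent\textit{Question 2.} Can a coarsely dense orbit of a finitely generated linear semigroup be uniformly discrete?

\medskip

\noindent\textit{Question 3.} Is there a version of theorem \ref{main} for solvable groups of finite rank, such as the Baumslag--Solitar groups $BS(1,n)$? One expects actions on trees to appear alongside the similarity actions.

\end{document}
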